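\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage[parfill]{parskip}
\usepackage[margin=1in]{geometry}
\usepackage[all]{xy}

\newcommand{\zf}{\mathsf{ZF}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\ac}{\mathsf{AC}}
\newcommand{\acfin}{\mathsf{AC}_{\mathrm{fin}}}
\newcommand{\dc}{\mathsf{DC}}
\newcommand{\bpi}{\mathsf{BPI}}
\newcommand{\oep}{\mathsf{OEP}}
\newcommand{\op}{\mathsf{OP}}
\newcommand{\kw}{\mathsf{KW}}
\newcommand{\hb}{\mathsf{HB}}
\newcommand{\uf}{\mathsf{UF}}
\newcommand{\mht}{\mathsf{MHT}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}[section]
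\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Hall's marriage theorem without ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marshall Hall's extension of the marriage theorem to infinite families of finite sets is a consequence, in $\zf$, of the Boolean Prime Ideal theorem. We show that the converse is not provable. In fact, Hall's theorem and Dependent Choice hold in a model of $\zf$ where every ultrafilter is principal and where both the Ordering Principle and the Hahn--Banach theorem fail.
\end{abstract}

\maketitle

\section{Introduction}

Philip Hall's marriage theorem~\cite{phall} says that finitely many finite sets admit distinct representatives exactly when any $n$ of them contain, between them, at least $n$ elements. Marshall Hall~\cite{mhall} proved that the same criterion works for arbitrarily many finite sets, and this extension has become a standard illustration of the compactness method. Unlike the finite theorem, it cannot be proved in $\zf$. We shall be concerned with how much choice it carries.

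\begin{definition}
A {\em Hall family} is an indexed family $\langle A_x\mid x\in X\rangle$ of finite sets such that
\begin{equation*}
\Big|\bigcup_{x\in K}A_x\Big|\geq|K|\qquad\text{for every finite }K\subseteq X.
\end{equation*}
A {\em transversal} of the family is an injective function $f$ on $X$ with $f(x)\in A_x$ for all $x$. {\em Marshall Hall's theorem}, denoted $\mht$, asserts that every Hall family has a transversal.
\end{definition}

The compactness proof of $\mht$ uses only the Boolean Prime Ideal theorem $\bpi$, and $\mht$ implies the axiom of choice for finite sets. Many results that are proved in this way turn out to be equivalent to $\bpi$; the de Bruijn--Erd\H{o}s theorem on $3$-colourings is a well-known example~\cite{lauchli-colouring}. It is an old question whether $\mht$ is one of them (see Form 107 in~\cite{howard-rubin}, and~\cite[Chap.~6]{schechter}), and we know of no earlier answer. We prove that it is not. Indeed, even together with Dependent Choice, $\mht$ does not produce a single nonprincipal ultrafilter. The abbreviations below are explained in Sec.~\ref{sec:zf}.

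\begin{theorem}\label{main}
If $\zf$ is consistent, then so is $\zf+\dc+\mht$ together with the following three statements:
\begin{enumerate}
\item every ultrafilter, on every set, is principal;
\item the Hahn--Banach theorem fails;
\item some set cannot be linearly ordered.
\end{enumerate}
The same is true if (3) is replaced by the statement that the Kinna--Wagner principle holds and the Order Extension Principle fails.
\end{theorem}

\begin{figure}[ht]
\[
\xymatrix@C=1.6em@R=1.5em{
 & & \ac\ar@{=>}[dll]\ar@{=>}[d]\ar@{=>}[drr] & & \\
\dc & & \bpi\ar@{=>}[dll]\ar@{=>}[dl]\ar@{=>}[d]\ar@{=>}[dr] & & \kw\ar@{=>}[ddl] \\
\uf & \hb & \mht\ar@{=>}[dd] & \oep\ar@{=>}[d] & \\
 & & & \op\ar@{=>}[dl] & \\
 & & \acfin & &
}
\]
\caption{Classical implications around $\mht$. No further arrow starting at $\mht$ can be added.}
\label{fig:diagram}
\end{figure}

Fig.~\ref{fig:diagram} shows the principles involved. Several of them were separated long ago. L\"auchli~\cite{lauchli-ordering} showed, using atoms, that choice for finite sets does not imply the Ordering Principle, and Pincus~\cite{pincus-transfer} transferred this to $\zf$. Mathias~\cite{mathias} separated the Ordering Principle from the Order Extension Principle, and Felgner and Truss~\cite{felgner-truss} separated the latter from $\bpi$. Models in which all ultrafilters are principal were built by Blass~\cite{blass} and by Pincus and Solovay~\cite{pincus-solovay}. More recently, instances of compactness for Borel structures have been studied in extensions of Solovay's model~\cite{larson-zapletal} (see also~\cite{fatalini-serafin}), and compactness for constraint satisfaction problems over a fixed finite structure has been studied in~\cite{csp}. Theorem~\ref{main} concerns all Hall families at once, and it needs no large cardinals. We are not aware of an earlier model of the Ordering Principle, or even of choice for finite sets, in which all ultrafilters are principal.

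Our proof that least supports exist adapts an argument of Fern\'andez-Bret\'on~\cite[Sec.~4]{fernandez}, devised to separate Hindman's theorem from a weaker finiteness principle. A support in his permutation model consists of all the levels of a tree up to some height, together with finitely many points. He takes a support whose finite part is minimal and lets one of its points vary: either this yields many distinct copies of the supported object, or the point was not needed. We build models of $\zf$ whose supports have the same shape and obey a similar dichotomy (Theorem~\ref{least}). The key step towards $\mht$ is to let all points of the support vary independently, and to count. If each of $r$ points has $N$ possible positions, then an index $x$ of a Hall family has $N^r$ copies, while an element of $A_x$ with a smaller support has at most $N^{r-1}$. Such elements are too scarce to matter in Hall's condition. We may therefore discard them, and the family then falls apart into canonically well-ordered pieces.

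The construction also borrows from other sources. The use of least supports goes back to the analysis of Cohen's model by Halpern and L\'evy~\cite{halpern-levy}. The tower of generic enumerations that secures $\dc$ is Pincus's device~\cite{pincus-dc}; see also~\cite{holy-schilhan}. The generic partial order comes from~\cite{mathias}, and our argument against measures is related to the non-amenability of its automorphism group~\cite{kechris-sokic}. The reduction from arbitrary ultrafilters to ultrafilters on $\omega$ follows~\cite{blass}.

Sec.~\ref{sec:zf} collects the $\zf$ facts that we need. In Sec.~\ref{sec:models} we construct two symmetric models and analyse their supports, and in Sec.~\ref{sec:hall} we prove that both satisfy $\mht$. In Sec.~\ref{sec:others} we decide the remaining principles in these models and finish the proof of Theorem~\ref{main}.

\section{Some results in $\zf$}\label{sec:zf}

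We use the following principles; the form numbers refer to~\cite{howard-rubin}.

\begin{enumerate}
\item {\em Dependent Choice}, $\dc$ (Form 43): if $R$ is a relation on a nonempty set $Z$ and $\dom(R)=Z$, then there is a sequence with $z_n\mathrel{R}z_{n+1}$ for all $n<\omega$.
\item The {\em Boolean Prime Ideal theorem}, $\bpi$ (Form 14): nontrivial Boolean algebras have prime ideals.
\item {\em Choice for finite sets}, $\acfin$ (Form 62): families of nonempty finite sets have choice functions.
\item The {\em Ordering Principle}, $\op$ (Form 30): each set carries a linear order.
\item The {\em Order Extension Principle}, $\oep$ (Form 49): each partial order is contained in a linear order.
\item The {\em Kinna--Wagner principle}, $\kw$ (Form 15): each set injects into the powerset of an ordinal.
\item The {\em Hahn--Banach theorem}, $\hb$ (Form 52): a real linear functional on a subspace, dominated by a sublinear functional, has a dominated linear extension to the whole space.
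\item $\uf$ (Form 206): some set carries a nonprincipal ultrafilter.
\end{enumerate}

A {\em diffuse measure} is a finitely additive $\mu:\wp(\omega)\longrightarrow[0,1]$ with $\mu(\omega)=1$ that vanishes on finite sets. A nonprincipal ultrafilter on $\omega$ gives such a measure. So does $\hb$, by extending the limit functional from the convergent sequences to the bounded ones, dominated by $\limsup$.

We first record two familiar consequences of $\mht$.

\begin{proposition}\label{consequences}
In $\zf$, $\mht$ implies $\acfin$, and it implies that any two bases of a vector space are equinumerous.
\end{proposition}

\begin{proof}
For a set $X$ of nonempty finite sets, apply $\mht$ to the sets $A_x=\{x\}\times x$. For bases $B,B'$, let $A_b$ be the set of elements of $B'$ that occur in the expansion of $b\in B$. Linear independence makes this a Hall family, so $B$ injects into $B'$. By symmetry, the Cantor--Bernstein theorem applies.
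\end{proof}

Our transversals will be obtained from the next criterion.

\begin{proposition}\label{criterion}
In $\zf$, let $\langle A_x\mid x\in X\rangle$ be a family of finite sets, and let $\sigma$ be a function on $X\cup\bigcup_{x\in X}A_x$ with fibres $Z_s=\sigma^{-1}[\{s\}]$. Suppose that
\begin{enumerate}
\item there is a function assigning to each $s\in\ran(\sigma)$ a well-ordering of $Z_s$, and
\item for each $s\in\ran(\sigma)$, the family $\langle A_x\cap Z_s\mid x\in X\cap Z_s\rangle$ is a Hall family.
\end{enumerate}
Then $\langle A_x\mid x\in X\rangle$ has a transversal.
\end{proposition}

\begin{proof}
Given $s$, identify $Z_s$ with an ordinal by means of its well-ordering. The family in (2) is then coded by a set $R$ of pairs of ordinals, and it is a Hall family in $L[R]$. Since $L[R]$ satisfies $\zfc$, it contains a transversal; let $f_s$ be the least one in the canonical well-ordering of $L[R]$. The functions $f_s$ have disjoint domains and disjoint ranges, and their union is the required transversal.
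\end{proof}

\begin{proposition}\label{ultrafilters}
In $\zf$, suppose that every ultrafilter on $\omega$ is principal and that no cardinal is inaccessible in $L$. If there is an ordinal-valued function on $Z$ whose fibres are well-orderable, then every ultrafilter on $Z$ is principal.
\end{proposition}

\begin{proof}
Suppose first that some ordinal carries a nonprincipal ultrafilter $U$, and let $\kappa$ be the least such ordinal. Then $\kappa$ is an uncountable cardinal. By minimality, each function from $\kappa$ to a smaller ordinal is constant on a set in $U$, so $U$ is closed under intersections of sequences of length less than $\kappa$. Hence $U\cap L[U]$ makes $\kappa$ measurable in $L[U]$. Then $\kappa$ is inaccessible in $L[U]$, and therefore in $L$, a contradiction.

Thus all ultrafilters on well-orderable sets are principal. Applying this to the image of an ultrafilter on $Z$ under the given function, we see that the ultrafilter contains one of the fibres. That fibre is well-orderable, so the ultrafilter is principal.
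\end{proof}

We shall also need two standard facts about finite partial orders. All orders in this paper are strict.

\begin{lemma}\label{posets}\hfill
\begin{enumerate}
\item If partial orders $\prec_1,\prec_2$ on finite sets $F_1,F_2$ agree on $F_1\cap F_2$, then some partial order on $F_1\cup F_2$ induces both.
\item If $\prec$ is a partial order on a finite set $F$, and $R$ is a linear order on $Q\subseteq F$ that contains $\prec\res Q$, then some linear order on $F$ contains $\prec$ and $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the transitive closure of ${\prec_1}\cup{\prec_2}$. In a chain of steps from this union we may merge consecutive steps from the same order, after which all intermediate points lie in $F_1\cap F_2$. If both ends of the chain lie in $F_i$, then every step belongs to $\prec_i$. So no cycles, and no new relations on $F_i$, are created.

For (2), a cycle in ${\prec}\cup R$ must use a step from $R$. After merging consecutive $\prec$-steps, all of its points lie in $Q$, so it is a cycle in $R$. Hence ${\prec}\cup R$ is acyclic, and it extends to a linear order.
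\end{proof}

\section{Two models of $\zf$}\label{sec:models}

Our ground model satisfies $\zfc+V=L$ and has no inaccessible cardinals; this theory is consistent if $\zf$ is. Fix $k\in\{1,2\}$. We build a symmetric extension $M_k$, in the sense of~\cite[Sec.~5.2]{jech}. All arguments are the same for both values of $k$ until Sec.~\ref{sec:orders}.

\subsection{The forcing notion}

The elements of $S=\omega_1\times\omega$ are called {\em points}. Those of $S_\alpha=\{\alpha\}\times\omega$ have {\em level} $\alpha$, and we write $S_{<\alpha}=\alpha\times\omega$. A {\em string} of level $\alpha$ is an injective finite sequence of at least $k$ points of $S_\alpha$.

\begin{definition}
A set $C\subseteq S$ is {\em closed} if $S_{<\alpha}\subseteq C$ whenever $|C\cap S_\alpha|\geq k$. The {\em height} $\hgt(E)$ of a finite $E\subseteq S$ is the largest $\alpha$ with $|E\cap S_\alpha|\geq k$, or $0$ if there is none. We let
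\begin{equation*}
\cl(E)=S_{<\hgt(E)}\cup E,
\end{equation*}
which is the least closed set containing $E$. We call $E$ {\em reduced} if it is disjoint from $S_{<\hgt(E)}$.
\end{definition}

If $E'\subseteq\cl(E)$ is finite, then $\hgt(E')\leq\hgt(E)$. It follows that each $\cl(E)$ is the closure of exactly one reduced set. If $E,E'$ are reduced and $\cl(E')\subsetneq\cl(E)$, then $(\hgt(E'),|E'|)$ precedes $(\hgt(E),|E|)$ lexicographically. Hence inclusion is well-founded on the closures of finite sets.

A relation on a set of points is {\em horizontal} if it only relates distinct points of the same level. If $\prec$ is a horizontal partial order on $F$, a {\em linearization} of $(F,\prec)$ is a horizontal relation on $F$ that contains $\prec$ and linearly orders each $F\cap S_\alpha$. We apply Lemma~\ref{posets} to such relations one level at a time.

\begin{definition}
A {\em condition} $p$ consists of:
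\begin{enumerate}
\item a finite set $F_p\subseteq S$, its {\em domain}, and a number $m_p<\omega$, its {\em length};
\item a function $g_p$, defined on the pairs $(t,n)$ where $t$ is a string of points of $F_p$ and $n<m_p$, such that $g_p(t,n)\in\{0,1\}\cup(F_p\cap S_{<\alpha})$ when $t$ has level $\alpha$;
\item a horizontal partial order $\prec_p$ on $F_p$;
\item for each $n<m_p$, an arbitrary horizontal relation $L^p_n$ on $F_p$.
\end{enumerate}
We put $q\leq p$ if $F_q\supseteq F_p$, $m_q\geq m_p$, $g_q\supseteq g_p$, ${\prec_q}\res F_p={\prec_p}$, and the restriction $L^q_n\res F_p$ equals $L^p_n$ for $n<m_p$ and is a linearization of $(F_p,\prec_p)$ for $m_p\leq n<m_q$. This forcing notion is denoted by $\mathbb P$.
\end{definition}

The order is transitive, because the restriction of a linearization is a linearization. The function $g$ will serve to tell the points apart and to enumerate the lower levels. The relations $L_n$ will be linearizations of $\prec$ ``in the limit'', and this is what will rule out ultrafilters.

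If $C$ is closed, we obtain a condition $p\res C\geq p$ of the same length by restricting all the data of $p$ to $F_p\cap C$. Closedness guarantees that the remaining values of $g_p$ lie in $\{0,1\}\cup C$.

Let $\mathscr G$ be the group of all level-preserving permutations of $S$. Each $\pi\in\mathscr G$ acts as an automorphism of $\mathbb P$ by transporting the data of a condition. In particular,
\begin{equation*}
g_{\pi p}(\pi\circ t,n)=\pi(g_p(t,n)),\qquad\text{where }\pi(0)=0\text{ and }\pi(1)=1.
\end{equation*}

Finitely many conditions $p_i$ have a common extension, with domain $F=\bigcup_iF_{p_i}$ and length $m=\max_im_{p_i}$, as soon as the following hold:
\begin{enumerate}
\item[(C1)] $\bigcup_ig_{p_i}$ is a function;
\item[(C2)] some horizontal partial order on $F$ induces every $\prec_{p_i}$;
\item[(C3)] for each $n<m$ there is a horizontal relation $L_n$ on $F$ whose restriction to $F_{p_i}$ is $L^{p_i}_n$ if $n<m_{p_i}$, and a linearization of $(F_{p_i},\prec_{p_i})$ otherwise.
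\end{enumerate}
To get the extension, use these relations and give $g$ the value $0$ wherever it is still undefined.

\begin{lemma}\label{amalgamation}
Let $C$ be closed, and let $p,q$ be conditions with $q\leq p\res C$ and $F_q\cap F_p\subseteq C$.
\begin{enumerate}
\item The conditions $p$ and $q$ are compatible.
\item Suppose also that $e\in F_p\cap C$ and $d\in F_q\setminus F_p$ have the same level $\beta\geq\hgt(F_p)$, and that $q\leq\tau(p\res C)$, where $\tau$ is the transposition of $e$ and $d$. Then $p$, $\tau p$ and $q$ have a common extension.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $F_q\cap F_p=F_p\cap C$ and $m_q\geq m_p$.

(1) Here (C1) is clear, and (C2) follows from Lemma~\ref{posets}(1). For $n<m_p$, let $L_n=L^p_n\cup L^q_n$. For $m_p\leq n<m_q$, the relation $L^q_n\res(F_p\cap C)$ is a linearization of the order induced by $\prec_p$. By Lemma~\ref{posets}(2) it extends to a linearization $R_n$ of $(F_p,\prec_p)$, and we let $L_n=R_n\cup L^q_n$.

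(2) Put $F'=F_p\cup\{d\}$ and $Q=F'\cap F_q$. Then $Q\setminus\{d\}$ is the domain of $p\res C$, and $Q\setminus\{e\}$ is the domain of $\tau(p\res C)$. Since $\beta\geq\hgt(F_p)$, the point $e$ is not a value of $g_p$. So $g_p$ and $g_{\tau p}$ agree on their common arguments. Each of them also agrees with $g_q$, which gives (C1).

The relation ${\prec'}={\prec_p}\cup{\prec_{\tau p}}$ is a partial order on $F'$ in which $d$ and $e$ are incomparable and are related in the same way to all other points. It therefore remains a partial order if we add one of the pairs $(d,e)$, $(e,d)$. Add whichever of them, if any, belongs to $\prec_q$. The resulting order agrees with $\prec_q$ on $Q$, and Lemma~\ref{posets}(1) gives (C2).

For $n<m_p$, let $L_n=L^p_n\cup L^{\tau p}_n\cup L^q_n$. Now let $m_p\leq n<m_q$. The restrictions of $L^q_n$ to $Q\setminus\{d\}$ and to $Q\setminus\{e\}$ are linearizations of the orders that $\prec'$ induces on these sets, and they agree on the overlap. By Lemma~\ref{posets}(1), some partial order on $Q$ induces both. Extend it to a linearization, which then contains ${\prec'}\res Q$. By Lemma~\ref{posets}(2), extend this further to a linearization $R_n$ of $(F',\prec')$, and let
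\begin{equation*}
L_n=L^q_n\cup\big(R_n\setminus\{(d,e),(e,d)\}\big).
\end{equation*}
This relation agrees with $L^q_n$ on $F_q$, and with $R_n$ on each of $F_p$ and $F_{\tau p}$. So (C3) holds.
\end{proof}

\begin{lemma}\label{ccc}
$\mathbb P$ has the countable chain condition.
\end{lemma}

\begin{proof}
Only countably many conditions have a given domain. So, given uncountably many conditions, we may assume that their domains form a $\Delta$-system. Choose $\alpha$ so that $S_{<\alpha}$ contains the root. All but countably many of the domains meet $S_{<\alpha}$ exactly in the root, and two of the corresponding conditions have the same restriction to the closed set $S_{<\alpha}$. These two are compatible by Lemma~\ref{amalgamation}(1).
\end{proof}

\subsection{The symmetric model}

For finite $E\subseteq S$, let $G_E$ be the group of all $\pi\in\mathscr G$ that fix $E$ pointwise. These groups generate a normal filter. Let $H$ be a generic filter on $\mathbb P$, and let $M_k\subseteq V[H]$ be the model of $\zf$ formed by the interpretations of the hereditarily symmetric names.

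From now on all names are hereditarily symmetric, and $p\Vdash\varphi$ means that $p$ forces $\varphi$ to hold in $M_k$. Recall that $p\Vdash\varphi(\dot x)$ implies $\pi p\Vdash\varphi(\pi\dot x)$. A finite set $E$ {\em supports} a name if every element of $G_E$ fixes that name. It supports a set $x\in M_k$ if it supports some name for $x$.

Let $g$, $\prec$ and $L_n$ be the unions of the corresponding data of the conditions in $H$. Any condition can be extended by new points that are unrelated to all others. It can also be lengthened, with arbitrary admissible new values of $g$. Genericity therefore gives the following:
\begin{itemize}
\item if $t$ is a string of level $\alpha$, then each point of $S_{<\alpha}$ equals $g(t,n)$ for some $n$;
\item the sets $c_t=\{n\mid g(t,n)=1\}$, for $t$ a string, are pairwise distinct;
\item every level contains two $\prec$-incomparable points.
\end{itemize}

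We represent a point $a$ in $M_k$ by the set
\begin{equation*}
\bar a=\{c_t\mid t\text{ is a string and }t(0)=a\}.
\end{equation*}
The canonical names satisfy $\pi\dot c_t=\dot c_{\pi\circ t}$, so $\pi$ sends the canonical name of $\bar a$ to that of $\overline{\pi(a)}$. Every condition forces that distinct points have distinct representatives. We extend the bar notation elementwise to sets, sequences and relations. The set $\bar S$, the level function on $\bar S$, the function $\bar t\longmapsto c_t$, and the order $\bar\prec$ have canonical names fixed by all of $\mathscr G$. Thus they belong to $M_k$ and have empty support.

From these objects we can define, in $M_k$, a {\em canonical enumeration} of each finite $\bar E\subseteq\bar S$. List the levels in increasing order. On a level containing at least $k$ points of $E$, use that enumeration $t$ of these points for which $c_t$ is lexicographically least. Any other level contains at most one point of $E$.

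\begin{lemma}\label{restriction}
Let $C$ be the closure of a finite set, and suppose that each of $\dot x_1,\ldots,\dot x_r$ has a support contained in $C$. If $p\Vdash\varphi(\dot x_1,\ldots,\dot x_r)$, then $p\res C\Vdash\varphi(\dot x_1,\ldots,\dot x_r)$.
\end{lemma}

\begin{proof}
Let $q\leq p\res C$. Each level is either contained in $C$ or meets $C$ in a finite set. So some $\pi\in\mathscr G$ fixes $C$ pointwise and moves $F_p\setminus C$ outside $F_q$. Then $\pi p$ forces the same statement as $p$, and $(\pi p)\res C=p\res C$. By Lemma~\ref{amalgamation}(1), $\pi p$ is compatible with $q$.
\end{proof}

\begin{lemma}\label{mixing}
Let $\dot x$ be a name, $p\in H$, and $E\subseteq S$ finite. Suppose that, for each $\pi\in G_E$, every common extension of $p$ and $\pi p$ forces $\pi\dot x=\dot x$. Then $E$ supports $\dot x^H$.
\end{lemma}

\begin{proof}
The name
\begin{equation*}
\dot z=\{(\pi\dot u,\pi q)\mid\pi\in G_E,\ \dot u\in\dom(\dot x),\ q\leq p,\ q\Vdash\dot u\in\dot x\}
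\end{equation*}
is supported by $E$. Taking $\pi$ to be the identity shows that $\dot x^H\subseteq\dot z^H$. Conversely, suppose that $(\pi\dot u,\pi q)$ is as displayed and $\pi q\in H$. Then both $p$ and $\pi p$ lie in $H$, so $(\pi\dot u)^H\in(\pi\dot x)^H=\dot x^H$.
\end{proof}

\begin{corollary}\label{supports}
Let $E,D\subseteq S$ be finite, and let $x\in M_k$.
\begin{enumerate}
\item If $x$ is definable in $M_k$ from sets supported by $E$, then $E$ supports $x$.
\item If $E$ supports $x$ and $E\subseteq\cl(D)$, then $D$ supports $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), choose names supported by $E$ for the parameters. Apply Lemma~\ref{mixing} to a condition in $H$ forcing that $\dot x$ is the unique set satisfying the definition.

For (2), let $\dot x$ be a name for $x$ supported by $E$. We may assume that $E\not\subseteq D$. Then $E\setminus D\subseteq S_{<\hgt(D)}$, and there is a string $t$ of level $\hgt(D)$ made of points of $D$. Take $p\in H$ such that each $a\in E\setminus D$ equals $g_p(t,n_a)$ for some $n_a$. If $\pi\in G_D$ and $\pi p$ is compatible with $p$, then
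\begin{equation*}
\pi(a)=g_{\pi p}(t,n_a)=g_p(t,n_a)=a\qquad\text{for all }a\in E\setminus D.
\end{equation*}
So $\pi\in G_E$ and $\pi\dot x=\dot x$, and Lemma~\ref{mixing} applies.
\end{proof}

By part (2), a support effectively consists of all levels below some $\alpha$ together with finitely many further points, as in~\cite{fernandez}.

\subsection{Least supports}

The next proof adapts the argument with minimal supports from~\cite[Sec.~4]{fernandez}. It shows that a point which can be moved without changing $x$ can be removed from the support.

\begin{theorem}\label{least}
For each $x\in M_k$, there is a least set among the closures of the supports of $x$.
\end{theorem}

\begin{proof}
Choose a support $E$ of $x$ for which $C=\cl(E)$ is minimal, and let $D$ be any other support of $x$. Suppose, towards a contradiction, that $E\not\subseteq\cl(D)$. Pick $e\in E\setminus\cl(D)$ of maximal level $\beta$. Since $e\notin\cl(D)$, we have $\hgt(D)\leq\beta$. The points of $E$ above level $\beta$ lie in $\cl(D)$, and hence in $D$. Therefore $\hgt(E\cup D)\leq\beta$. In particular $\hgt(E)\leq\beta$, so $C\setminus\{e\}$ is closed.

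Let $\dot x$ and $\dot y$ be names for $x$ supported by $E$ and $D$ respectively. Take $p\in H$ forcing $\dot x=\dot y$, with $E\cup D\subseteq F_p$. By Lemma~\ref{restriction} we may assume that $F_p\subseteq\cl(E\cup D)$, so that $\hgt(F_p)\leq\beta$. Put
\begin{equation*}
p_0=p\res C\qquad\text{and}\qquad E'=F_{p_0}\setminus\{e\}.
\end{equation*}
We shall show that $E'$ supports $x$. Since $\cl(E')\subseteq C\setminus\{e\}$, this contradicts the minimality of $C$.

We check the hypothesis of Lemma~\ref{mixing} for $\dot x$, $p_0$ and $E'$. Let $\pi\in G_{E'}$ and $d=\pi(e)$. If $d=e$, then $\pi$ fixes $E$ pointwise, and $\pi\dot x=\dot x$. Otherwise $d\notin F_{p_0}$, and $\pi$ agrees on $F_{p_0}\supseteq E$ with the transposition $\tau$ of $e$ and $d$. Thus $\pi p_0=\tau p_0$ and $\pi\dot x=\tau\dot x$. It suffices to show that every $q$ below both $p_0$ and $\tau p_0$ has an extension forcing $\tau\dot x=\dot x$.

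Choose $\nu\in\mathscr G$ that fixes $C$ pointwise and moves $F_p\setminus C$ outside $F_q$, and let $p'=\nu p$. Then
\begin{equation*}
p'\res C=p_0,\qquad F_{p'}\cap F_q=F_{p_0},\qquad p'\Vdash\dot x=\nu\dot y.
\end{equation*}
Since $d\in F_q\setminus F_{p_0}$, we have $d\notin F_{p'}$. The name $\nu\dot y$ is supported by $\nu[D]\subseteq F_{p'}\setminus\{e\}$, so $\tau$ fixes it. Hence $\tau p'\Vdash\tau\dot x=\nu\dot y$. By Lemma~\ref{amalgamation}(2), the conditions $p'$, $\tau p'$ and $q$ have a common extension, and this extension forces $\tau\dot x=\nu\dot y=\dot x$.
\end{proof}

We also need the model to recognize supports, and to well-order the sets with a given support in a uniform way.

\begin{lemma}\label{wellorders}
For each $Z\in M_k$ there is a function $W\in M_k$, with empty support, that assigns a well-ordered set $W(\bar E)$ to each finite $\bar E\subseteq\bar S$, in such a way that for all $z\in Z$,
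\begin{equation*}
z\in W(\bar E)\iff E\text{ supports }z.
\end{equation*}
\end{lemma}

\begin{proof}
Choose $\theta$ so that, whenever a finite set supports an element of $Z$, this is witnessed by a name of name-rank less than $\theta$. For an injective finite sequence $\vec e$ of points, let $N_{\vec e}$ be the set of names of name-rank less than $\theta$ that are supported by $\ran(\vec e)$. Note that $\pi[N_{\vec e}]=N_{\pi\circ\vec e}$.

Work in $V$, and let $\lambda$ be sufficiently large. Choose one sequence $\vec e$ from each $\mathscr G$-orbit, together with an enumeration $\langle\dot x_{\vec e,\xi}\mid\xi<\lambda\rangle$ of $N_{\vec e}$, possibly with repetitions. Extend this to the whole orbit by putting $\dot x_{\pi\circ\vec e,\xi}=\pi\dot x_{\vec e,\xi}$. This is unambiguous, because two permutations that agree on $\ran(\vec e)$ agree on $N_{\vec e}$.

Let $\Phi$ be the function that sends the pair consisting of the representative of $\vec e$ and the ordinal $\xi$ to $\dot x_{\vec e,\xi}^H$. Its canonical name is fixed by $\mathscr G$, so $\Phi\in M_k$ has empty support. Given $\bar E$, with canonical enumeration $w$, let $W(\bar E)=\{\Phi(w,\xi)\mid\xi<\lambda\}$, ordered by first occurrence. Then $W$ has empty support by Corollary~\ref{supports}(1), and the equivalence holds by the choice of $\theta$.
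\end{proof}

\section{Transversals in the models}\label{sec:hall}

We now come to the counting argument described in the Introduction.

\begin{theorem}\label{hall}
Both $M_1$ and $M_2$ satisfy $\mht$.
\end{theorem}

\begin{proof}
Let $\mathcal A=\langle A_x\mid x\in X\rangle$ be a Hall family in $M_k$, supported by $E_0$. Put $Z=X\cup\bigcup_{x\in X}A_x$, and take $W$ as in Lemma~\ref{wellorders}.

By Theorem~\ref{least}, for each $z\in Z$ there is a least set among the closures of those supports of $z$ that contain $E_0$. Let $s(z)$ be the reduced set with this closure. Then $E_0\subseteq\cl(s(z))$, and $s(z)$ supports $z$ by Corollary~\ref{supports}(2). The function
\begin{equation*}
\sigma:z\longmapsto\overline{s(z)}
\end{equation*}
is definable in $M_k$ from $\mathcal A$, $W$, $\bar E_0$ and the level function. So it belongs to $M_k$ and is supported by $E_0$.

We apply Proposition~\ref{criterion} to $\sigma$, inside $M_k$. The fibre over $\bar s$ is contained in $W(\bar s)$, so the first hypothesis holds. We verify the second in two steps.

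\medskip\noindent{\bf Step 1.} {\em If $y\in A_x$, then $\cl(s(y))\subseteq\cl(s(x))$.}

Let $\bar E$ be the union of the sets $\sigma(y')$ for $y'\in A_x$. Then $A_x\subseteq W(\bar E)$, and $y$ is determined by its position in the finite set $A_x$ under the order of $W(\bar E)$. Thus $y$ is definable from $x$, $\mathcal A$, $\sigma$, $W$ and a natural number. By Corollary~\ref{supports}(1), $E_0\cup s(x)$ supports $y$. Therefore $\cl(s(y))\subseteq\cl(E_0\cup s(x))=\cl(s(x))$.

\medskip\noindent{\bf Step 2.} {\em Let $K\subseteq X$ be finite and nonempty, with $s(x)=s$ for all $x\in K$. Then at least $|K|$ elements $y$ of $Y=\bigcup_{x\in K}A_x$ satisfy $s(y)=s$.}

Write $Y_0=\{y\in Y\mid s(y)=s\}$ and $Y_1=Y\setminus Y_0$. We may assume that $Y_1\neq\varnothing$. Put
\begin{equation*}
C=\cl(s),\qquad T=s\setminus\cl(E_0),\qquad r=|T|.
\end{equation*}
If $y\in Y_1$, then by Step 1 the set $\cl(s(y))$ is a proper closed subset of $C$, and it contains $\cl(E_0)$. It must therefore omit some point $a_y\in T$. In particular $r\geq1$.

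Fix names $\dot{\mathcal A}$ and $\dot\sigma$ supported by $E_0$, names $\dot x$ supported by $s$ for $x\in K$, and names $\dot y$ supported by $s(y)$ for $y\in Y$. Let $\dot s$ be the canonical name of $\bar s$. Take $p\in H$ forcing that
\begin{enumerate}
\item[(a)] $\dot{\mathcal A}$ is a Hall family and $\dot\sigma$ is a function;
\item[(b)] the $\dot x$, for $x\in K$, are distinct indices of $\dot{\mathcal A}$, and $\dot\sigma(\dot x)=\dot s$;
\item[(c)] for $x\in K$, each element of $\dot{\mathcal A}(\dot x)$ is one of the $\dot y$ with $y\in Y$.
\end{enumerate}
All these names have supports contained in $C$. By Lemma~\ref{restriction}, we may assume that $s\subseteq F_p\subseteq C$.

Let $N>|Y_1|$. For each $a\in T$ choose points $a^0=a,a^1,\ldots,a^{N-1}$ on the level of $a$, so that all $rN$ points are distinct and $a^j\notin C$ for $j>0$. For each function $i:T\longrightarrow N$, let $\pi_i$ exchange $a$ with $a^{i(a)}$ for all $a\in T$, and fix all other points. Each $\pi_i$ fixes $C\setminus T$ pointwise, and hence fixes $\dot{\mathcal A}$ and $\dot\sigma$.

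We claim that the $N^r$ conditions $\pi_ip$ have a common extension. Let $F$ be the union of their domains. Let $\rho:F\longrightarrow F_p$ send each $a^j$ to $a$ and fix the other points, so that $\rho$ inverts every $\pi_i\res F_p$. The points occurring as values of $g_p$ lie in $S_{<\hgt(s)}$, and this set is disjoint from $T$ because $s$ is reduced. Hence
\begin{equation*}
g_{\pi_ip}(t,n)=g_p(\rho\circ t,n)
\end{equation*}
whenever the left side is defined, which gives (C1). For (C2) and (C3), pull back $\prec_p$ and the relations $L^p_n$ along $\rho$. This proves the claim.

Let $q$ be a common extension. One of the $\pi_i$ is the identity, so $q$ forces (a). The sets $\pi_i[s]$ are pairwise distinct, and $q$ forces $\dot\sigma(\pi_i\dot x)=\pi_i\dot s$. Together with (b), this shows that $q$ forces the names $\pi_i\dot x$, for $x\in K$ and $i:T\longrightarrow N$, to denote $|K|N^r$ distinct indices of $\dot{\mathcal A}$. By (c), $q$ also forces that each element of the sets with these indices is denoted by one of the names $\pi_i\dot y$.

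Let us count those names. For $y\in Y_0$ there are at most $N^r$ of them. For $y\in Y_1$, the name $\dot y$ has a support contained in $C\setminus\{a_y\}$. So $\pi_i\dot y$ does not depend on $i(a_y)$, and there are at most $N^{r-1}$ of them. Hall's condition now gives
\begin{equation*}
|K|\,N^r\leq|Y_0|\,N^r+|Y_1|\,N^{r-1}<(|Y_0|+1)\,N^r.
\end{equation*}
Thus $|Y_0|\geq|K|$, which completes Step 2.

Step 2 is the second hypothesis of Proposition~\ref{criterion}, so $\mathcal A$ has a transversal in $M_k$.
\end{proof}

\section{$\mht$ vs.\ other choice principles}\label{sec:others}

\subsection{Dependent Choice}

Given $Z\in M_k$ and $\alpha<\omega_1$, let $Z^\alpha$ be the set of elements of $Z$ that have a support contained in $S_{<\alpha}$. By Lemma~\ref{wellorders}, the sequence $\langle Z^\alpha\mid\alpha<\omega_1\rangle$ belongs to $M_k$. It is increasing, and its union is $Z$. If $E$ consists of $k$ points of level $\alpha$, then $Z^\alpha\subseteq W(\bar E)$ by Corollary~\ref{supports}(2). So each $Z^\alpha$ is well-orderable in $M_k$.

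\begin{theorem}\label{dc}
Both $M_1$ and $M_2$ satisfy $\dc$.
\end{theorem}

\begin{proof}
Let $R\in M_k$ be a relation on a nonempty set $Z$ with $\dom(R)=Z$. In $V[H]$, which satisfies $\zfc$, there is a sequence with $z_n\mathrel{R}z_{n+1}$ for all $n$. Since $\omega_1$ is preserved (Lemma~\ref{ccc}), all $z_n$ lie in a single $Z^\alpha$. Hence the converse of $R\res Z^\alpha$ has no ordinal rank function, and so it is not well-founded in $M_k$. This means that $M_k$ contains a nonempty $Z'\subseteq Z^\alpha$ in which every element has an $R$-successor. A well-ordering of $Z^\alpha$ now lets us define the required sequence in $M_k$.
\end{proof}

\subsection{Measures and ultrafilters}

The negative results all rest on one observation. Let $a,b$ be distinct points of level $\alpha$. For either value of $k$, the set $S_{<\alpha}\cup\{a,b\}$ is the closure of $\{a,b\}$. Call a condition $p$ {\em simple at $a,b$} if
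\begin{equation*}
\{a,b\}\subseteq F_p\subseteq S_{<\alpha}\cup\{a,b\}
\end{equation*}
and $a,b$ are incomparable in $\prec_p$. Suppose that $a,b$ are $\prec$-incomparable. Then, by Lemma~\ref{restriction}, any true statement about names with supports contained in $S_{<\alpha}\cup\{a,b\}$ is forced by a condition that is simple at $a,b$.

\begin{lemma}\label{copies}
Let $p$ be simple at $a,b\in S_\alpha$. For $i<3$, let $\pi_i\in\mathscr G$ fix $S_{<\alpha}$ pointwise, and write $a_i=\pi_i(a)$ and $b_i=\pi_i(b)$.
\begin{enumerate}
\item If the six points $a_i,b_i$ are distinct, then the conditions $\pi_ip$ have a common extension $q$ such that $b_i\prec_qa_j$ whenever $i\neq j$.
\item If $k=2$ and $b_0=a_1$, $b_1=a_2$, $b_2=a_0$, then the conditions $\pi_ip$ have a common extension.
\end{enumerate}
\end{lemma}

\begin{proof}
The three conditions have the same length and the same restriction to $S_{<\alpha}$. Any two of them share no point of level $\alpha$ in case (1), and exactly one in case (2). In either case they share no string and no pair of distinct points on that level. So (C1) holds, and for (C3) we can take unions. For (C2), use $\prec_p$ below level $\alpha$. On level $\alpha$, use the partial order $\{(b_i,a_j)\mid i\neq j\}$ in case (1), and the empty order in case (2).
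\end{proof}

\begin{theorem}\label{nomeasure}
Neither $M_1$ nor $M_2$ contains a diffuse measure. In both models $\hb$ fails and every ultrafilter is principal.
\end{theorem}

\begin{proof}
For distinct points $a,b$ of the same level, let $u_{ab}=\{n\mid(a,b)\in L_n\}$. The canonical names satisfy $\pi\dot u_{ab}=\dot u_{\pi(a)\pi(b)}$, so $u_{ab}\in M_k$ is supported by $\{a,b\}$. Every condition $q$ forces that $L_n\res F_q$ is a linearization of $(F_q,\prec_q)$ for all $n\geq m_q$. In particular, $u_{ab}\cup u_{ba}$ is cofinite.

Suppose that $\mu\in M_k$ is a diffuse measure, with a name $\dot\mu$ whose support is contained in $S_{<\alpha}$. Take $\prec$-incomparable $a,b\in S_\alpha$. Exchanging them if necessary, we have $\mu(u_{ab})\geq\frac12$. Some $p$ that is simple at $a,b$ forces that $\dot\mu$ is a diffuse measure with $\dot\mu(\dot u_{ab})\geq\frac12$. Take $\pi_i$ and $q$ as in Lemma~\ref{copies}(1). Then $q$ forces that $\dot\mu(\dot u_{a_ib_i})\geq\frac12$ for each $i<3$.

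However, if $i\neq j$ and some $n\geq m_q$ belonged to both $u_{a_ib_i}$ and $u_{a_jb_j}$, then
\begin{equation*}
a_i\mathrel{L_n}b_i\mathrel{L_n}a_j\mathrel{L_n}b_j\mathrel{L_n}a_i
\end{equation*}
would be a cycle in a linear order. So $q$ forces these three sets, each of measure at least $\frac12$, to have pairwise finite intersections. This is impossible.

It follows that $\hb$ fails and that every ultrafilter on $\omega$ is principal. The constructible universe of $M_k$ is the ground model, which has no inaccessible cardinals. For any $Z\in M_k$, the function that sends $z$ to the least $\alpha$ with $z\in Z^\alpha$ lies in $M_k$ and has well-orderable fibres. By Proposition~\ref{ultrafilters}, every ultrafilter on $Z$ is principal.
\end{proof}

\subsection{Orderings}\label{sec:orders}

This is where the two models differ.

\begin{theorem}\label{orders}
In $M_2$, the set $\bar S$ cannot be linearly ordered. In $M_1$, $\kw$ holds and $\oep$ fails.
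\end{theorem}

\begin{proof}
Let $<$ be a linear order on $\bar S$ in $M_k$, with a name whose support is contained in $S_{<\alpha}$. Take $\prec$-incomparable $a,b\in S_\alpha$, labelled so that $\bar a<\bar b$. Some $p$ that is simple at $a,b$ forces that $<$ is a linear order with $\bar a<\bar b$.

If $k=2$, choose the $\pi_i$ to be the three powers of a $3$-cycle on $S_\alpha$ that sends $a$ to $b$. Lemma~\ref{copies}(2) gives a condition forcing $\bar a_0<\bar a_1<\bar a_2<\bar a_0$, which is absurd. So there is no such order in $M_2$.

If $k=1$ and $<$ extends $\bar\prec$, we may assume that $p$ forces this too. Lemma~\ref{copies}(1) gives a condition forcing $\bar a_0<\bar b_0<\bar a_1<\bar b_1<\bar a_0$. So $\bar\prec$ has no linear extension in $M_1$.

Finally, let $Z\in M_1$, and take $W$ as in Lemma~\ref{wellorders}. For $z\in Z$, let $E$ be the reduced support of $z$ with the least closure. Assign to $z$ the canonical enumeration of $\bar E$ and the position of $z$ in $W(\bar E)$. This defines in $M_1$ an injection of $Z$ into $\bar S^{<\omega}\times\lambda$ for some ordinal $\lambda$. Since $k=1$, each single point forms a string, and $\bar a\longmapsto c_{\langle a\rangle}$ is an injection of $\bar S$ into $\wp(\omega)$ that belongs to $M_1$. Thus $Z$ injects into $\wp(\omega)^{<\omega}\times\lambda$, and hence into $\wp(\omega+\lambda)$.
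\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorems~\ref{hall}, \ref{dc}, \ref{nomeasure} and~\ref{orders}, the model $M_2$ witnesses the first assertion and $M_1$ witnesses the second.
\end{proof}

\begin{corollary}
Assume that $\zf$ is consistent.
\begin{enumerate}
\item Over $\zf+\dc$, $\mht$ implies none of $\bpi$, $\oep$, $\op$, $\kw$, $\hb$ and $\uf$. The same holds for $\acfin$, and for the statement that any two bases of a vector space are equinumerous.
\item Over $\zf+\dc$, the conjunction of $\mht$ and $\kw$ implies none of $\bpi$, $\oep$, $\hb$ and $\uf$. In particular, $\op$ does not imply the existence of a nonprincipal ultrafilter.
\end{enumerate}
\end{corollary}

\begin{proof}
Use $M_2$ and Proposition~\ref{consequences} for (1), and $M_1$ for (2).
\end{proof}

Nor does $\mht$ imply $\dc$, since Cohen's basic model satisfies $\bpi$~\cite{halpern-levy} and contains an infinite Dedekind-finite set. Hence $\acfin$ is the only other principle in Fig.~\ref{fig:diagram} that follows from $\mht$.

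In both of our models, the structure that excludes ultrafilters is a partial order with no linear extension. The construction therefore says nothing about what can be proved from $\oep$, and it leaves the following problem.

\begin{question}
Over $\zf$, does $\oep$ imply $\mht$? Does the conjunction of $\oep$ and $\mht$ imply $\bpi$?
\end{question}

\begin{thebibliography}{99}

\bibitem{blass}
A. Blass, {\em A model without ultrafilters}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. {\bf 25} (1977), 329--331.

\bibitem{fatalini-serafin}
A. Fatalini and L. Serafin, {\em Funicular preorders can be prelinearized without nonprincipal ultrafilters over $\mathbb N$}, arXiv:2602.13819 (2026).

\bibitem{felgner-truss}
U. Felgner and J. K. Truss, {\em The independence of the prime ideal theorem from the order-extension principle}, J. Symbolic Logic {\bf 64} (1999), 199--215.

\bibitem{fernandez}
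D. Fern\'andez-Bret\'on, {\em Hindman's theorem in the hierarchy of choice principles}, arXiv preprint (2022).

\bibitem{mhall}
M. Hall, Jr., {\em Distinct representatives of subsets}, Bull. Amer. Math. Soc. {\bf 54} (1948), 922--926.

\bibitem{phall}
P. Hall, {\em On representatives of subsets}, J. London Math. Soc. {\bf 10} (1935), 26--30.

\bibitem{halpern-levy}
J. D. Halpern and A. L\'evy, {\em The Boolean prime ideal theorem does not imply the axiom of choice}, Proc. Sympos. Pure Math. {\bf 13}, Part I, Amer. Math. Soc., 1971, 83--134.

\bibitem{holy-schilhan}
P. Holy and J. Schilhan, {\em The ordering principle and higher dependent choice}, arXiv:2510.14821 (2025).

\bibitem{howard-rubin}
P. Howard and J. E. Rubin, {\em Consequences of the Axiom of Choice}, Math. Surveys Monogr. {\bf 59}, Amer. Math. Soc., 1998.

\bibitem{jech}
T. Jech, {\em The Axiom of Choice}, North-Holland, 1973.

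\bibitem{kechris-sokic}
A. S. Kechris and M. Soki\'c, {\em Dynamical properties of the automorphism groups of the random poset and random distributive lattice}, Fund. Math. {\bf 218} (2012), 69--94.

\bibitem{larson-zapletal}
P. B. Larson and J. Zapletal, {\em Geometric Set Theory}, Math. Surveys Monogr. {\bf 248}, Amer. Math. Soc., 2020.

\bibitem{lauchli-ordering}
H. L\"auchli, {\em The independence of the ordering principle from a restricted axiom of choice}, Fund. Math. {\bf 54} (1964), 31--43.

\bibitem{lauchli-colouring}
H. L\"auchli, {\em Coloring infinite graphs and the Boolean prime ideal theorem}, Israel J. Math. {\bf 9} (1971), 422--429.

\bibitem{csp}
A. Li, I. Shan, M. Snodgrass, R. Thornton and R. Zhou, {\em Compactness principles for CSPs and the axiom of choice}, arXiv:2609.33873 (2026).

\bibitem{mathias}
A. R. D. Mathias, {\em The order extension principle}, Proc. Sympos. Pure Math. {\bf 13}, Part II, Amer. Math. Soc., 1974, 179--183.

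\bibitem{pincus-transfer}
D. Pincus, {\em Zermelo--Fraenkel consistency results by Fraenkel--Mostowski methods}, J. Symbolic Logic {\bf 37} (1972), 721--743.

\bibitem{pincus-dc}
D. Pincus, {\em Adding dependent choice}, Ann. Math. Logic {\bf 11} (1977), 105--145.

\bibitem{pincus-solovay}
D. Pincus and R. M. Solovay, {\em Definability of measures and ultrafilters}, J. Symbolic Logic {\bf 42} (1977), 179--190.

\bibitem{schechter}
E. Schechter, {\em Handbook of Analysis and Its Foundations}, Academic Press, 1997.

\end{thebibliography}

\end{document}
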